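# Probing both top quark chromo-dipole moments with top–W spin correlations in the $tW$ channel at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a complex correlation between the top and $W$ decay angles in $tW$ production and compute its leading-order mean exactly in the chromomagnetic and chromoelectric dipole moments (CMDM and CEDM). Its real and imaginary parts determine the two moments, including their signs. The linear response grows as $p_T^2$, faster than that of any $tW$ rate, single-spin observable or tree-level $t\bar t$ observable. At every $tW$ mass above 400 GeV it is more sensitive to the CEDM than the optimally weighted, untagged normal polarization of the top. We also prove a bound on its statistical error that holds for arbitrary parton densities. In an idealized 13 TeV analysis, the error on each dimensionless moment is below 0.018 with 139 fb$^{-1}$ and below 0.004 with 3 ab$^{-1}$.

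## 1 Introduction

Because of its large mass, the top quark is a natural probe of heavy new particles. Their leading effect on the top–gluon vertex is described by a CMDM $\kappa$ and a CP-violating CEDM $\tilde\kappa$. Pair production gives the best direct limits on both [1]. The process $bg\to tW$ offers an independent test, to which four-quark and triple-gluon operators do not contribute at tree level [2].

Ayazi, Hesari and Mohammadi Najafabadi [3] constrained the two moments with the total $tW$ cross section. They found that a 5% measurement would reach $\kappa\simeq0.09$ and $|\tilde\kappa|\simeq0.15$. Next-to-leading-order predictions [4] and a CMS search [5] followed. Most recently, Kidonakis and Şimşek [6] fitted double-differential distributions at approximate NNLO, with real couplings. They reach effective scales of up to 2 TeV for one operator at a time, but only about 0.5 TeV in a linear fit with free $Wtb$ couplings.

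Spin-summed quantities depend on the CEDM only through its square. A linear dependence appears in the top polarization [2,7], through the component normal to the production plane. This component changes sign when the gluon and the $b$ quark exchange beams, so it partly cancels in $pp$ collisions.

Our aim is to use the two spins together. Decay-plane correlations were proposed as dipole probes in $t\bar t$ production by Baumgart and Tweedie [8]. The use of decay angles to recover a helicity-suppressed interference comes from diboson studies [9]. The joint $tW$ spin state has recently been examined for quantum correlations [10]. To our knowledge, the observable (7), its exact mean (9) and the bounds (14) and (16) below are new.

Section 2 contains the amplitudes and the observable. In Section 3 we bound its statistical error and compare it with earlier methods. Section 4 concludes, and the longer algebra is in the Appendix.

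## 2 Framework and spin amplitudes

We work at leading order, with $m_b=0$ and narrow top and $W$ widths. The interaction is

$$
\mathcal L=g_s\bar t\gamma^\mu T^a t\,G^a_\mu+\frac{g_s}{4m_t}\,\bar t\sigma^{\mu\nu}(\kappa+i\tilde\kappa\gamma_5)T^a t\,G^a_{\mu\nu},
\qquad \zeta\equiv\kappa+i\tilde\kappa . \tag{1}
$$

For the operator $\bar q\sigma^{\mu\nu}T^at\,\tilde\phi\,G^a_{\mu\nu}$ with coefficient $C_{tG}/\Lambda^2$, one has $\zeta=2\sqrt2\,v\,m_tC_{tG}/(g_s\Lambda^2)$.

Consider $b(p)\,g(k)\to t(P)\,W^-(Q)$ in units $m_t=1$. Define

$$
w=m_W^2,\quad d=1-w,\quad s=2p\cdot k,\quad \tau=2P\cdot k,\quad r=\tau/s,\quad \bar r=1-r,\quad T=\tau-1,\quad \Delta=T+w .
$$

The transverse momentum $c=p_T/m_t$ and the transverse masses $\mu$ of the top and $\nu$ of the $W$ obey

$$
c^2=\bar rT-rw,\qquad \mu^2=1+c^2,\qquad \nu^2=w+c^2=\bar r\Delta . \tag{2}
$$

We also write $y=c/\tau$. Numerical constants refer to $m_t=172.5$ GeV and $w=0.217$.

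Let $Z$ point along the gluon, let $X$ point along the transverse momentum of the top, and let $Y=Z\times X$. We reach the rest frame of each heavy particle by boosting along $Z$ to zero rapidity and then along $X$, as for the Collins–Soper frame [11].

To compute the amplitude, we use the rotated axes $(X+cZ)/\mu$, $Y$, $(Z-cX)/\mu$ in the top rest frame. In these coordinates

$$
k=\tfrac\tau2(1,0,0,1),\qquad p=\tfrac1{2r}(1+c^2,-2c,0,c^2-1),\qquad \epsilon_\pm=\tfrac1{\sqrt2}(0,1,\pm i,0).
$$

Let $e$ be a real $W$ polarization vector and put $F=\not{k}\not{\epsilon}$. Since $\epsilon\cdot P=0$ and $F\not{k}=0$, the two diagrams give, up to a phase,

$$
\mathcal M=\frac{gg_sV_{tb}}{\sqrt2}\,T^a\,\bar u_t\left[\not{e}\,\frac{2\epsilon\cdot p+F}{s}-\frac F\tau\Big(1+\frac{\kappa+i\tilde\kappa\gamma_5}{2}(\not{P}+1)\Big)\not{e}\right]u_b .
$$

In the chiral representation, $\bar u_t=(\chi^\dagger,\chi^\dagger)$ and $u_b=(\eta,0)/\sqrt r$, with $\eta=(1,c)^T$. With $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$, the two gluon helicities give

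$$
F_+=\mathrm{diag}(0,-\sqrt2\,\tau\sigma_+),\qquad F_-=\mathrm{diag}(\sqrt2\,\tau\sigma_-,0).
$$

Put $\mathsf e=e^0+\vec e\cdot\vec\sigma$, and define four numbers linear in $e$ by $(a_1,a_2)^T=\mathsf e\,\eta$ and $(a_3,a_4)^T=r\,\mathsf e\,(0,1)^T$. Then $\mathcal M_\pm=gg_sV_{tb}T^a\chi^\dagger J_\pm/\sqrt r$, where

$$
J_+[a]=\begin{pmatrix}ya_1+(1+\zeta/2)a_2\\ ya_2\end{pmatrix},\qquad
J_-[a]=\begin{pmatrix}ya_1+a_3\\ ya_2+a_4-\zeta^*a_1/2\end{pmatrix}. \tag{3}
$$

The in-plane axes of the $W$ rest frame are

$$
e_X=\frac{w\,x_T-cQ}{\sqrt w\,\nu},\qquad e_Z=\frac{(\Delta/s)k-\bar rp}{\nu},\qquad\text{with}\quad x_T=\frac{P-rp-(\mu^2/\tau)k}{c}.
$$

Using $a(p)=(0,0,-c,1)$, $a(k)=(\tau,0,0,0)$ and $a(P)=(1,c,0,r)$, we obtain

$$
a(e_X)=\frac{(-c\Delta,\ \bar r\Delta,\ \bar rT,\ -c\bar r)}{\sqrt w\,\nu},\qquad
a(e_Y)=i(-c,1,-r,0),\qquad
a(e_Z)=\frac{(r\Delta,\ 0,\ c\bar r,\ -\bar r)}{\nu}. \tag{4}
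$$

Equations (3) and (4) give all twelve amplitudes. We abbreviate $J_h^j=J_h[a(e_j)]$.

Summing their squares gives $\overline{|\mathcal M|^2}=g^2g_s^2|V_{tb}|^2\,\Sigma/(24r)$, with

$$
\Sigma=\Sigma_0+\kappa\,\Sigma_1+|\zeta|^2\,\Sigma_2 , \tag{5}
$$

$$
\frac{\Sigma_0}{r}=\gamma\Big(\frac1r+r\Big)-\frac2w+2\gamma d\,y^2,\qquad
\Sigma_1=2+r,\qquad
\frac{\Sigma_2}{r}=\frac{s(T+2w)-(1+2w)\Delta}{4w}, \tag{6}
$$

where $\gamma=2+1/w$. For real $\zeta$ these agree with the expressions in [2,6], which checks the amplitudes. The $\tilde\kappa^2$ term agrees with [3]. The $\kappa\tilde\kappa$ term printed in [3] is absent, so a rate measurement selects a disc or an annulus centred on the $\kappa$ axis.

Now let the top decay leptonically and the associated $W$ hadronically. Let $\vec\ell$ be the direction of the lepton in the top frame, and $\vec n$ the direction of either jet in the $W$ frame. We propose the observable

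$$
\mathcal O=-\,n_X\,(c\,\ell_Y+i\mu\,\ell_Z)\,(\nu\,n_Y-ic\,n_Z). \tag{7}
$$

It is even under $\vec n\to-\vec n$ and under $(Y,Z)\to(-Y,-Z)$. One therefore needs to know neither which jet is the quark nor which proton supplied the gluon. At large $p_T$ it measures the angle between the two decay planes about the $X$ axis.

The lepton has unit spin analysing power [2]. Relative to the uniform distribution on the two spheres, the decay density is

$$
\frac{3}{2\Sigma}\sum_{h,j,k}J_h^{j\dagger}\,(1+\vec\ell\cdot\vec\sigma)\,J_h^k\;(\delta_{jk}-n_jn_k). \tag{8}
$$

The angular average, carried out in Appendix A, gives

$$
\boxed{\ \Sigma\,\langle\mathcal O\rangle=\frac{c^2}{30\sqrt w}\Big[K_0+(\kappa+i\tilde\kappa)\,K_1+|\zeta|^2K_2\Big]\ } \tag{9}
$$

with real coefficients

$$
K_1=\bar r(2T+1)+\frac{2r\Delta}{\tau}\Big(1+\frac{c^2}{\bar r}\Big),\qquad
K_0=\frac{2}{\nu^2}\Big[\frac{2r(1-rd)\Delta^2}{\tau^2}-d\,\bar r^2\Big],\qquad
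K_2=\frac{r\Delta}{2\bar r}. \tag{10}
$$

No expansion in $\zeta$ has been made. The two moments enter with the same coefficient $K_1$, which is positive throughout phase space. The signal therefore cannot cancel between production angles, energies or beam assignments. The imaginary part of (9) is exactly proportional to $\tilde\kappa$.

CP reverses $\ell_Y$ and $n_Y$, so it sends $\mathcal O\to\mathcal O^*$, and it sends $\zeta\to\zeta^*$. Hence (9) holds unchanged for $\bar tW^+$, and the two charges can be added. By the same argument, CP-conserving rescattering phases cannot generate $\mathrm{Im}\langle\mathcal O\rangle$ in a CP-symmetric sample.

Consider next $c\to\infty$ at fixed $r$. Then $K_1\simeq2c^2/\bar r$ and $K_0=O(c^{-2})$. To first order in $\zeta$, the bounded quantity $\mathcal O/c^2$ has mean

$$
\frac{\langle\mathcal O\rangle}{c^2}\simeq\frac{\kappa+i\tilde\kappa}{15\,\bar r\,\Sigma_0}\;\frac{p_T^2}{m_tm_W}. \tag{11}
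$$

This growth requires both spins. By (3) and (4), the Standard Model (SM) amplitudes are bounded, and only one dipole amplitude is of order $c^2$: the lower entry of $J_-^X$. If either spin is summed over, this entry can interfere only with the SM entries of $J_-^X$ or with the lower entries of $J_-^{Y}$ and $J_-^Z$. All of these are $O(1/c)$. Single-spin observables thus grow at most as $p_T$, and the relative change of the rate, $\Sigma_1/\Sigma_0$, does not grow at all.

In $t\bar t$ production there is no longitudinal vector boson. Dimensional analysis then limits one insertion of (1) to relative order $p_T/m_t$ at fixed angle. The tensor $Wtb$ coupling in $tW$ production also grows at most linearly, because its vertex vanishes for $e\propto Q$. A shift of the left-handed $Wtb$ coupling cancels in $\langle\mathcal O\rangle$, and couplings to $b_R$ do not interfere with the SM. Among these couplings, the behaviour (11) singles out the chromo-dipole.

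## 3 Sensitivity analysis for the dipole moments

We first bound the fluctuations of $\mathcal O$. Let $f_j=\sum_h|J_h^j|^2/\Sigma$. The uniform averages of $n_X^2n_Y^2$, $n_X^4n_Y^2$ and $n_X^2n_Y^2n_Z^2$ are $1/15$, $1/35$ and $1/105$. Equation (8) then gives

$$
\langle(\mathrm{Re}\,\mathcal O)^2\rangle=\frac{c^2\nu^2(2+f_Z)+c^2\mu^2(2+f_Y)}{105},\qquad
\langle(\mathrm{Im}\,\mathcal O)^2\rangle=\frac{\mu^2\nu^2(2+f_Z)+c^4(2+f_Y)}{105}.
$$

Since $f_Y+f_Z\le1$, both are at most $G/21$, where $G=(3\mu^2\nu^2+2c^4)/5$.

At fixed $s$, define the rate, signal and variance integrals

$$
S_i=\int\frac{dr}{r}\,\Sigma_i,\qquad A=\int\frac{dr}{r}\,c^2K_1,\qquad V=\int\frac{dr}{r}\,G\,\Sigma_0 .
$$

Hadronic quantities have the form $[f]=\int ds\,\Phi(s)f(s)$. The weight $\Phi\ge0$ contains the parton luminosity, the couplings, and any cut or efficiency that depends only on the $tW$ mass. The relative change of the cross section studied in [3] is

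$$
\frac{\Delta\sigma}{\sigma_{SM}}=R_1\kappa+R_2|\zeta|^2,\qquad R_i=\frac{[S_i]}{[S_0]}. \tag{12}
$$

In Appendix B we prove that, for every $s$ above threshold,

$$
A\ \ge\ \frac{8w}{3}\Big(S_2-\frac58\sqrt{S_0S_2}\Big),\qquad V\ \le\ \frac34\,S_2 . \tag{13}
$$

Now sum $\mathcal O$ over a Poisson sample with $N$ expected SM events. At $\zeta=0$, the real part of the sum responds only to $\kappa$ and the imaginary part only to $\tilde\kappa$. Both slopes equal $N[A]/(30\sqrt w\,[S_0])$, and both variances are at most $N[V]/(21[S_0])$. The statistical error is the standard deviation divided by the slope. Using (13) and the Cauchy–Schwarz inequality $[\sqrt{S_0S_2}]\le\sqrt{[S_0][S_2]}$, we find, whenever $\sqrt{R_2}>5/8$,

$$
\boxed{\ \delta\kappa,\ \delta\tilde\kappa\ \le\ \frac{45}{8\sqrt7}\,\frac{m_t}{m_W}\,\frac{1}{\big(\sqrt{R_2}-5/8\big)\sqrt N}\ } \tag{14}
$$

This holds for a simultaneous measurement of the two moments, at any collider energy and for any parton densities. The quadratic coefficient of the total rate thus guarantees a linear sensitivity in the spin correlation.

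We can also compare $\mathcal O$ with the known CP-odd probe, the normal polarization of the top, under identical assumptions. Equations (3), (4) and (8) give

$$
\Sigma\,\langle\ell_Y\rangle=-\frac{\tilde\kappa}{3}\,\Pi,\qquad
\Pi=\frac cw\Big[2d-r-\frac{(1-2w)(2-rd)}{\tau}\Big]. \tag{15}
$$

Define the information of an observable at fixed $s$ as its squared slope in $\tilde\kappa$ divided by its variance. Let $I_{\mathcal O}$ be the information of $\mathrm{Im}\,\mathcal O$. Let $I_P$ be the largest information obtainable from $\ell_Y$ times any function of the production angle, when the gluon beam is not tagged. Appendix C shows that

$$
I_{\mathcal O}>I_P\quad\text{for every } m_{tW}\ge400\ \text{GeV}, \tag{16}
$$

and that $I_{\mathcal O}/I_P$ grows at least as fast as $m_{tW}^2$. Information adds over mass bins, so the inequality survives integration with any parton luminosity.

To evaluate (14) we take $R_2$ from published results. Table 1 of [5] lists leading-order linear and quadratic $C_{tG}$ terms of 3.3 pb and 1.2 pb at 13 TeV, for $\Lambda=1$ TeV. Its entry for a rescaled $Wtb$ vertex, $2v^2\sigma_{SM}/\Lambda^2=6.7$ pb, gives $\sigma_{SM}=55$ pb. With $\zeta=0.103\,C_{tG}$ we obtain $R_1\simeq0.58$ and $R_2\simeq2.1$.

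Here we have read the table with generators $T^a$, although [5] writes $\lambda^a$. Equation (6) supports this reading: $S_1/S_0$ is 0.79 at threshold and 0.52 at 500 GeV, whereas the other reading would give $R_1=0.29$. Independently, the 10 TeV projection of [3] corresponds to $R_2\simeq0.05/0.15^2\simeq2.2$.

We use $R_2=2$, for which the bound is $5.8/\sqrt N$. We take $\sigma_{SM}=55$ pb, a branching fraction of $4/27$, and the flat 10% efficiency adopted in [7]. The last column of the table adds a background with known mean and ten times the signal variance.

| Luminosity | $N$ | Bound on $\delta\kappa$ and $\delta\tilde\kappa$ | With background |
|---|---|---|---|
| 139 fb$^{-1}$ | $1.1\times10^5$ | 0.018 | 0.058 |
| 439 fb$^{-1}$ | $3.6\times10^5$ | 0.010 | 0.033 |
| 3000 fb$^{-1}$ | $2.4\times10^6$ | 0.004 | 0.013 |

For the CEDM, these numbers compare with the reach of 0.15 in [3]. To match 0.018, the total cross section would have to be both measured and predicted to better than 0.1%, and the sign of $\tilde\kappa$ would remain unknown.

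For the CMDM, the approximate NNLO Fisher matrices of [6] at 139 fb$^{-1}$ have diagonal $C_{tG}$ entries 11.68 (linear fit) and 15.74 (quadratic fit). In that normalization $|\kappa|=0.12\,|C_{tG}|$. Their inverse square roots correspond to $\delta\kappa\simeq0.035$ and $0.030$, with all other couplings fixed. Those errors include systematic uncertainties and ours do not, so this comparison is only indicative. On statistics alone, the rate and the idealized top polarization of [7] give smaller errors on $\kappa$ than our bound. The advantage of $\mathcal O$ for the CMDM is its energy growth, which separates $\kappa$ from the normalization and from the $Wtb$ couplings.

## 4 Concluding remarks

The fastest-growing chromo-dipole amplitude in $bg\to tW$ interferes with the SM at leading power only through the joint spin state of the top and the $W$. The observable (7) captures this interference and measures $\kappa+i\tilde\kappa$ linearly, without tagging the beam or the jet charge. We have obtained its exact leading-order mean and a bound on its error that is valid for all parton densities. We have also shown that above 400 GeV it outperforms the normal top polarization as a probe of the CEDM.

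The numbers in the table are parton-level statistical projections, not limits from data. They omit QCD radiation, angle-dependent acceptance and systematic errors. They also include the whole $tW$ mass spectrum. If an upper mass cut is imposed for the validity of the effective theory, (14) applies with the smaller $R_2$ of the restricted sample.

These projections do not replace the measured $t\bar t$ limits, such as the 95% intervals of [1], whose half-widths are about 0.02 in $\kappa$ and 0.03 in $\tilde\kappa$. Indirect bounds from low-energy electric dipole moments [12] are stronger still, in the absence of cancellations. Our results show that the $tW$ channel has the statistical power to test the range now probed by $t\bar t$ production.

## Appendix

### A. Derivation of Eq. (9)

In the coordinates used for (3), $\sigma_Y=\sigma_2$ and $\mu\sigma_Z=c\sigma_1+\sigma_3$. Therefore

$$
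c\,\sigma_Y+i\mu\,\sigma_Z=i\Omega,\qquad \Omega=\begin{pmatrix}1&0\\2c&-1\end{pmatrix}.
$$

Let $u=(-c\Delta,\bar r\Delta,\bar rT,-c\bar r)$. From (2) and (4), $\nu\,a(e_Y)\pm ic\,a(e_Z)=iu^\pm/\nu$, where

$$
u^-=(u_1,u_2,-u_3,-u_4),\qquad u^+=\big((1-2r)u_1,\ u_2,\ 2\bar rc^2-u_3,\ u_4\big).
$$

In (8), the average over $\vec\ell$ supplies a factor $1/3$ and the average over $\vec n$ a factor $-1/15$. Hence

$$
\Sigma\langle\mathcal O\rangle=\frac{\mathcal B_++\mathcal B_-}{30\sqrt w\,\nu^2},\qquad
\mathcal B_h=J_h[u^+]^\dagger\,\Omega\,J_h[u]-J_h[u]^\dagger\,\Omega\,J_h[u^-].
$$

Write $J_-[u]=(U,D)^T$. Substituting (3) gives

$$
\mathcal B_+=-2ryu_1\big[yu_1+(1+\zeta/2)u_2\big],
$$

$$
\mathcal B_-=2(\bar rc^2-ryu_1)\,U+r\zeta u_1(2cU-D)+2(2cu_3-u_4)\,D^* .
$$

No term is linear in $\zeta^*$ alone. The coefficient of $|\zeta|^2$ is $ru_1^2/2=c^2\nu^2K_2$. The coefficient of $\zeta$ is

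$$
u_1\big[2ry(cu_1-u_2)-\bar r(2cu_3-u_4)\big]=c^2\nu^2K_1 .
$$

For the constant term we use

$$
yu_1+u_2=\frac{\Delta(1-rd)}{\tau},\qquad U=\frac{\bar rTd+rw\Delta}{\tau},\qquad yu_2+u_4=-\frac{c\bar rd}{\tau}.
$$

It becomes

$$
\frac{2c^2}{\tau^2}\Big[r\Delta^2(1-rd)+(\bar rTd+rw\Delta)(\tau-rd)-\bar r^2d\,\tau(2T+1)\Big].
$$

Inserting $\tau=\Delta+d$ and $T=\Delta-w$ reduces this to $c^2\nu^2K_0$.

### B. Proof of Eq. (13)

Define

$$
\lambda=s^2-2(1+w)s+d^2,\quad \beta=\frac{\sqrt\lambda}{s},\quad x=\frac{\lambda}{6s},\quad \tau_0=\frac{s+d}{2},\quad r_0=\frac{\tau_0}{s}.
$$

Phase space is $r=r_0+\beta\xi/2$ with $|\xi|\le1$. Thus $\int dr\,f=\beta\,\mathrm Ef$, where $\mathrm E$ is the uniform average over $\xi$. We have

$$
c^2=\tfrac32x(1-\xi^2),\quad \mathrm Ec^2=x,\quad \mathrm Ec^4=\tfrac65x^2,\quad \tau_0^2=s\big(1+\tfrac32x\big),\quad (s-d)^2=s(4w+6x).
$$

The parts of $1/r$ and $1/\bar r$ that are even in $\xi$ are $\tau_0/\mu^2$ and $(s-d)/(2\nu^2)$. Since $s\ge(1+\sqrt w)^2$, we have $0<d^2/s\le(1-\sqrt w)^2$, and so

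$$
s\ge6x+2.148,\qquad 3x+1.465\le\tau_0\le3x+1.609,\qquad \tfrac12<r_0<0.683 .
$$

**Rates.** The function $\Sigma_2/r$ is linear in $r$, which gives

$$
\frac{S_2}{\beta}=\frac{3}{4w}(sx+w\tau_0)\ \ge\ 20.7x^2+9.6x+1.09 . \tag{17}
$$

For $S_0$ we drop the positive $y^2$ term and apply Jensen's inequality to $1/\mu^2$:

$$
\frac{S_0}{\beta}\ \ge\ \gamma\Big(\frac{\tau_0}{1+x}+\frac12\Big)-\frac2w\ \ge\ \frac{13.9x+3.7}{1+x}. \tag{18}
$$

**Signal.** Equations (2) and (10) imply

$$
\frac{K_1}{r}=2s-1+4w-\frac1r-\frac{2w(s-d)}{s\,\bar r}.
$$

Both $c^2/\mu^2$ and $c^2/\nu^2$ are concave in $c^2$. Jensen's inequality gives

$$
\mathrm E\frac{c^2}{r}\le\frac{\tau_0x}{1+x},\qquad
\frac{2w(s-d)}{s}\,\mathrm E\frac{c^2}{\bar r}\le\frac{w(4w+6x)\,x}{w+x}\le6wx .
$$

It follows that

$$
\frac A\beta\ \ge\ x\Big(2s-1-2w-\frac{\tau_0}{1+x}\Big)=\frac{8w}{3}\frac{S_2}{\beta}-H, \tag{19}
$$

where

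$$
H=2w\tau_0+(1+2w)x+\frac{\tau_0x}{1+x}\ \le\ \frac{5.74x^2+5.05x+0.70}{1+x}.
$$

Squaring this bound, and multiplying (17) by (18), we find

$$
(1+x)^2H^2\le33x^4+58x^3+33.6x^2+7.07x+0.49,
$$

$$
(1+x)^2S_0S_2/\beta^2\ge287x^4+497x^3+260x^2+54.7x+4.03 .
$$

Each coefficient in the first line is less than $0.13$ times the corresponding one in the second. Since $0.13<(5w/3)^2$, we have $\beta H\le(5w/3)\sqrt{S_0S_2}$. With (19), this proves the first inequality in (13).

**Variance.** By (2), $y^2\le\bar rT/(1+T)^2\le\bar r/4$. The even part of $\Sigma_0/r$ is therefore at most

$$
\frac{\gamma\tau_0}{\mu^2}+\gamma r_0-\frac2w+\frac{\gamma d}{2}(1-r_0)\ \le\ \frac{\gamma\tau_0}{\mu^2}-3.88 .
$$

The ratio $\tau_0c^2/\mu^2$ is largest at $\xi=0$, where it equals $3x/(2r_0)\le3x$. Hence $\tau_0\,\mathrm E(c^4/\mu^2)\le3x^2$, and

$$
\frac V\beta\le\gamma\Big[\tfrac35\tau_0(x+w)+\tfrac65x^2\Big]-3.88\Big[\tfrac65x^2+\tfrac35(1+w)x+\tfrac35w\Big].
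$$

Subtract $9\tau_0/16$ from both sides. The coefficient of $\tau_0$ on the right stays positive, so we may insert the upper bound on $\tau_0$:

$$
\frac V\beta-\frac{9\tau_0}{16}\ \le\ 15.2x^2+4.5x\ \le\ \frac{9\,sx}{16w}.
$$

By the equality in (17), this is $V\le\frac34S_2$.

### C. Proof of Eq. (16)

For $m_{tW}\ge400$ GeV we have $s\ge5.37$ and $x\ge\frac12$. In this range

$$
2s-1-2w-\frac{\tau_0}{1+x}\ge1.6\,(s-0.85),\qquad
6(sx+w\tau_0)=s^2-(2-w)s+d(1+2w)\le(s-0.85)^2 .
$$

Equations (13), (17) and (19) then give

$$
I_{\mathcal O}\ \ge\ \frac{21A^2}{900\,wV}\ \ge\ \frac{28}{675}\cdot6\cdot(1.6)^2\,\beta x^2\ >\ 0.63\,\beta x^2 . \tag{20}
$$

Exchanging the beams sends $\xi\to-\xi$ and $\ell_Y\to-\ell_Y$, and the two assignments are equally likely at fixed $s$. Since $\langle\ell_Y^2\rangle=1/3$, optimizing the weight with the Cauchy–Schwarz inequality gives

$$
I_P=\frac\beta3\,\mathrm E\,\frac{(\Pi/r)_{\rm odd}^2}{(\Sigma_0/r)_{\rm even}} .
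$$

From (15), the numerator is

$$
(\Pi/r)^2_{\rm odd}=\frac{s\,c^2\,(\frac32x-c^2)}{w^2\mu^4}\Big(B_0-\frac{B_1}{\mu^2}\Big)^2,
$$

with $B_0=2d+(1-2w)d/s$ and $B_1=2(1-2w)(1+d/s)<B_0$. Maximizing over $\mu^2\ge1$ and using $d/s<0.146$, we get

$$
\frac1{\mu^2}\Big(B_0-\frac{B_1}{\mu^2}\Big)^2\le\frac{4B_0^3}{27B_1}<0.52 .
$$

For the denominator we drop the $y^2$ term and use $\mu^2\le sr_0^2$:

$$
\mu^2\,(\Sigma_0/r)_{\rm even}\ \ge\ s\,r_0\Big[\gamma(1+r_0^2)-\frac{2r_0}{w}\Big]\ \ge\ 1.82\,s .
$$

The last step holds because the coefficient of $s$ increases with $r_0$, and $r_0>\frac12$. Since $\mathrm E\,[c^2(\frac32x-c^2)]=0.3x^2$,

$$
I_P\le\frac{0.3\times0.52}{3\times1.82\,w^2}\,\beta x^2<0.61\,\beta x^2 .
$$

Together with (20), this proves (16). If we use $c^2/\mu^2\le1$ and $0<B_0-B_1/\mu^2\le B_0$ instead, we find $I_P=O(\beta x)$. The ratio $I_{\mathcal O}/I_P$ therefore grows at least linearly in $x\simeq s/6$.

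## References

[1] CMS Collaboration, Phys. Rev. D 100 (2019) 072002, arXiv:1907.03729.

[2] C. Zhang and S. Willenbrock, Phys. Rev. D 83 (2011) 034006, arXiv:1008.3869.

[3] S. Y. Ayazi, H. Hesari and M. Mohammadi Najafabadi, arXiv:1307.1846.

[4] C. Zhang, arXiv:1601.06163.

[5] CMS Collaboration, arXiv:1903.11144.

[6] N. Kidonakis and K. Şimşek, arXiv:2601.21040.

[7] S. D. Rindani, P. Sharma and A. W. Thomas, arXiv:1507.08385.

[8] M. Baumgart and B. Tweedie, arXiv:1212.4888.

[9] G. Panico, F. Riva and A. Wulzer, arXiv:1708.07823; A. Azatov, J. Elias-Miró, Y. Reyimuaji and E. Venturini, arXiv:1707.08060.

[10] A. Subba and Y. Shi, arXiv:2610.27404.

[11] J. C. Collins and D. E. Soper, Phys. Rev. D 16 (1977) 2219.

[12] J. F. Kamenik, M. Papucci and A. Weiler, arXiv:1107.3143; V. Cirigliano, W. Dekens, J. de Vries and E. Mereghetti, arXiv:1603.03049.
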